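\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{coroll}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[defin]{Example}

\title[Nonlinear Cauchy problems with fractional noise]{Nonlinear Cauchy problems driven by\\ fractional Brownian motion in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask when a fractional Brownian motion with Hurst parameter $H$ can drive every $m$-accretive evolution equation in a Banach space. If the norm is $p$-smooth and $H>1/p$, then every such equation has a unique solution, and Wong--Zakai approximations converge with rate $H-1/p$, uniformly over all operators. This rate characterises $p$-smoothness, and in $L^q$ the critical Hurst parameter is $\max\{1/2,1/q\}$. The theory rests on a type inequality for nonlinear solution operators and on a stochastic integral for random integrands without regularity in time. For coercive equations in Hilbert spaces we give a necessary and sufficient condition on cylindrical noise, and we admit distribution valued transport noise throughout the subcritical range. The last result extends to the two-dimensional Navier--Stokes equations.
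\end{abstract}

\maketitle

\section{Introduction}

Evolution equations with additive fractional noise are well understood when the drift is linear. Issoglio and Riedle \cite{IR} gave necessary and sufficient conditions for the Cauchy problem driven by a cylindrical fractional Brownian motion (fBm) to have a solution in a Banach space. Brze\'zniak, van Neerven and Salopek \cite{BNS} gave sufficient conditions in terms of Rademacher type. Both works use the variation of constants formula, so that only deterministic functions have to be integrated. General equations, and the integration of random integrands which they require, are named in \cite{IR} as the long-term aim.

The nonlinear counterpart of the generator of a contraction semigroup is an $m$-accretive operator $A$. This class contains the operators behind porous medium, $p$-Laplace and obstacle problems, among many others. The Crandall--Liggett theory \cite{CL,Barbu} solves $Y'+AY\ni f$ for integrable $f$, with no assumption of continuity, coercivity or compactness. The purpose of this paper is to obtain a theory of the same generality for
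\begin{equation}\label{eq.cauchy}
 \ud Y(t)+AY(t)\,\ud t\ni \ud B(t),\qquad Y(0)=y_0,
\end{equation}
where $B$ is an fBm with Hurst parameter $H$ in a Banach space $V$. The difficulty is that the basic estimates contain the integral of a nonlinear function of $Y$ against $B$. This is not an It\^o integral. Nor is it a Young integral, since the orbits of a contraction semigroup need not be H\"older continuous.

We show that the answer is governed by the smoothness of the norm. If $V$ is $p$-smooth and $H>1/p$, then \eqref{eq.cauchy} has a unique solution for every $m$-accretive operator. It is the limit of the implicit Euler scheme, and the solutions driven by piecewise linear interpolations of $B$ converge to it with rate $H-1/p$, with a constant independent of $A$ (Theorem \ref{th.main}). Conversely, this rate forces $V$ to be $p$-smooth (Theorem \ref{th.char}). In $L^q$ every equation is solvable if $H>\max\{1/2,1/q\}$, and some equation is not if $H<\max\{1/2,1/q\}$. Unlike Rademacher type, the condition depends on the norm itself: a Hilbert space can be renormed so that solvability fails for every $H<1$ (Corollary \ref{co.Lq}).

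Our approach replaces regularity in time by stability with respect to the noise. We expand the derivative of $B$ in a series with independent coefficients. Changing one coefficient moves the solution by at most the $L^1$-norm of the corresponding term, whatever $A$ is. This yields a type inequality for nonlinear solution operators (Theorem \ref{th.type}). It also yields a stochastic integral in arbitrary Banach spaces, for integrands which need be neither adapted nor H\"older continuous in time (Proposition \ref{pr.integral}).

The same idea applies to cylindrical and to multiplicative noise. Let $V$ be a Hilbert space, $H>1/2$, and let $A$ be coercive with respect to a self-adjoint operator with eigenvalues $\lambda_k$. We consider
\begin{equation}\label{eq.transport}
 \ud Y(t)+AY(t)\,\ud t\ni \ud\mathbf L(t)\,Y(t)+\sum_{k=1}^\infty q_ke_k\,\ud b_k(t),
\end{equation}
where $\mathbf L$ is an fBm whose values are unbounded skew-symmetric operators. All such equations are solvable if and only if $\sum q_k^2\lambda_k^{1-2H}<\infty$ (Theorem \ref{th.cyl}). For transport noise $\mathbf L=\sigma\cdot\nabla$, the divergence free field $\sigma$ may have any spatial regularity above $1-2H$. This is the whole range which is subcritical for the parabolic scaling, and no renormalisation is needed. We do not treat the borderline $H=1/p$, nor noise which depends nonlinearly on the solution.

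For Wiener noise in Hilbert spaces, monotone equations are handled by It\^o's formula; see Krylov and Rozovskii \cite{KR}, Bensoussan and R\u{a}\c{s}canu \cite{BeR}, and Gess and T\"olle \cite{GT}. Smoothness of the norm enters the linear Wiener theory through the maximal inequality of van Neerven and Zhu \cite{NZ}. Without a martingale structure, earlier results assume an interior condition on the domain of $A$, as in C\'epa \cite{Cepa} and Barbu and R\u{a}\c{s}canu \cite{BaR}, or additional spatial regularity of the noise, as in Gess, Liu and R\"ockner \cite{GLR}. The closest work known to us is that of Bechtold and Wichmann \cite{BW}. They solve locally monotone equations in a Hilbert space pathwise, for additive drivers with values in that space and time regularity above $1/2$. Their operators are single valued, coercive and of polynomial growth on a compact Gelfand triple, which gives the solution enough regularity for Young integration. Theorem \ref{th.main} needs none of these assumptions, and Theorem \ref{th.cyl} admits noise outside the state space. Hofmanov\'a, Leahy and Nilssen \cite{HLN} treat the Navier--Stokes equations with rough transport noise for twice differentiable vector fields; see also \cite{BCL,LS} for fractional transport noise.

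Several of our tools are classical. The series expansion is that of Meyer, Sellan and Taqqu \cite{MST}. Resampling one variable at a time is the device behind the Efron--Stein inequality \cite{ES}. Testing with the duality map is the usual route from smoothness to type, see Pisier \cite{Pisier}, and the use of a function of the running maximum follows Burkholder's method \cite{Burk}.

Section \ref{sc.prelim} collects facts on smooth norms, accretive operators and fBm. Section \ref{sc.type} contains the type inequality and Section \ref{sc.int} the stochastic integral. In Section \ref{sc.cauchy} we solve \eqref{eq.cauchy} and prove the converse results. Section \ref{sc.cyl} treats \eqref{eq.transport}, and Section \ref{sc.ex} applies it to filtration, quasilinear and Navier--Stokes equations.

\section{Preliminaries}\label{sc.prelim}

Throughout, $V$ is a separable real Banach space of dimension at least two, with norm $|\cdot|$. The time interval is $[0,1]$; other intervals reduce to it by scaling. We write $\norm{\cdot}_r$ for the norm of $L^r(\Omega)$ and $|Y|_\infty=\sup_t|Y(t)|$, and we put
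\[
 \norm{Y}_{r,\infty}=\big\lVert\,|Y|_\infty\big\rVert_r,\qquad
 \norm{h}_{r,1}=\big\lVert\,\norm{h}_{L^1}\big\rVert_r .
\]
The constant $C$ may change from line to line.

The \emph{modulus of smoothness} of $V$ is
\[
 \rho(\tau)=\sup\big\{\tfrac12(|x+\tau y|+|x-\tau y|)-1:\ |x|=|y|=1\big\}.
\]
It is nondecreasing, it satisfies $0<\rho(\tau)\le\tau$ for $\tau>0$, and
\begin{equation}\label{eq.doubling}
 \rho(\sigma)\le C(1+\sigma^2/\tau^2)\,\rho(\tau)\qquad\text{for all }\sigma,\tau>0,
\end{equation}
with an absolute constant; see \cite{Figiel} and \cite[Sec.~1.e]{LT}. For $p\in(1,2]$ the space is \emph{$p$-smooth} if $\rho(\tau)\le D\tau^p$ for some $D$. In $L^q$ and $\ell^q$, $1\le q<\infty$, the modulus is comparable to $\tau^{\min\{q,2\}}$ near zero.

A $p$-smooth norm is differentiable away from zero, and its derivative $j$ is $(p-1)$-H\"older continuous on the unit sphere \cite[Sec.~IV.5]{DGZ}. For $a>1$ put $J_a(x)=|x|^{a-1}j(x)$ and $J_a(0)=0$. By homogeneity,
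\begin{equation}\label{eq.J}
 |J_p(x)-J_p(y)|\le C|x-y|^{p-1}\qquad\text{for all }x,y\in V.
\end{equation}

A possibly multivalued operator $A$ on $V$ is \emph{$m$-accretive} if $(\mathrm{Id}+\mu A)^{-1}$ is an everywhere defined nonexpansive map for all $\mu>0$. In a Hilbert space this means maximal monotone. Let $[x,y]=\lim_{\mu\downarrow0}\mu^{-1}(|x+\mu y|-|x|)$. We use the following facts from \cite[Sec.~4.1]{Barbu}. For $x\in\overline{D(A)}$ and $f\in L^1(0,1;V)$, the implicit Euler scheme for $Y'+AY\ni f$, $Y(0)=x$, converges uniformly to a continuous function $S_x(f)$, the \emph{mild solution}. For $Z=S_x(f)-S_{x'}(f')$, the function
\begin{equation}\label{eq.benilan}
 t\mapsto |Z(t)|-\int_0^t[Z(s),f(s)-f'(s)]\,\ud s\quad\text{is nonincreasing.}
\end{equation}

We call a map $S$ from $L^1(0,1;V)$ to the c\`adl\`ag $V$-valued functions a \emph{contractive scheme} if $S(f)(0)$ does not depend on $f$ and \eqref{eq.benilan} holds for $Z=S(f)-S(f')$. Then
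\begin{equation}\label{eq.lip}
 |S(f)-S(f')|_\infty\le\norm{f-f'}_{L^1}.
\end{equation}
If $V$ is $p$-smooth, then \eqref{eq.benilan} and the chain rule show for every $a>1$ that
\begin{equation}\label{eq.power}
 t\mapsto |Z(t)|^a-a\int_0^t\scapro{J_a(Z)}{f-f'}\,\ud s\quad\text{is nonincreasing.}
\end{equation}
Each $S_x$ is a contractive scheme. So is the Euler scheme $S_x^n$, defined as follows: $S^n_x(f)$ starts at $x$, has derivative $f$ between the points $k/n$, and at each point $k/n>0$ jumps to the image of its left limit under $(\mathrm{Id}+A/n)^{-1}$.

An \emph{fBm in $V$} is a continuous centred Gaussian process $B$ with
\[
 E\big[\scapro{B(s)}{u^*}\scapro{B(t)}{v^*}\big]=R(s,t)\,E\big[\scapro{B(1)}{u^*}\scapro{B(1)}{v^*}\big]
\]
for $u^*,v^*\in V^*$, where $R(s,t)=\frac12(s^{2H}+t^{2H}-|s-t|^{2H})$; compare \cite[Sec.~4]{IR}. Let $\psi$ be the Meyer wavelet, define a Schwartz function $\varphi$ by $\widehat\varphi(\xi)=c_H|\xi|^{1/2-H}\widehat\psi(\xi)$, and put
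\[
 f_i(t)=2^{j(1-H)}\varphi(2^jt-l),\qquad i=(j,l)\in\Z^2 .
\]
For the right value of $c_H$, Parseval's identity gives $\sum_i\int_0^sf_i\int_0^tf_i=R(s,t)$; see \cite{MST}. After enlarging the probability space we may therefore assume that
\begin{equation}\label{eq.series}
 B(t)=\sum_{i\in\Z^2}G_i\int_0^tf_i(s)\,\ud s,
\end{equation}
where the $G_i$ are independent copies of $B(1)$. The series converges in every $L^r(\Omega;V)$, and all moments of $|G_i|$ are comparable.

For finite $I\subset\Z^2$ put $\dot B_I=\sum_{i\in I}G_if_i$. Let $\Pi_n$ be the operator which averages a function over the intervals $[(k-1)/n,k/n)$. The piecewise linear interpolation $B^n$ of $B$ on this grid has derivative $\dot B^n=\sum_iG_i\Pi_nf_i$. We write $a_i=\norm{f_i}_{L^1(0,1)}$, which is positive because $\varphi$ is analytic. Since $\varphi$ is a Schwartz function,
\begin{equation}\label{eq.decay}
 |f_{j,l}(t)|+2^{-j}|f_{j,l}'(t)|\le C2^{j(1-H)}(1+|2^jt-l|)^{-3},
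\end{equation}
and hence
\begin{equation}\label{eq.atoms}
 a_{j,l}\le C2^{-jH},\qquad \sum_la_{j,l}\le C2^{j(1-H)},\qquad
 \sum_l\norm{f_{j,l}}^2_{L^2(0,1)}\le C2^{j(2-2H)}.
\end{equation}

\begin{lemma}\label{le.sums}
Let $\alpha\in(0,1]$ and $\theta:=H(1+\alpha)-1>0$. Then $\sum_ia_i^{1+\alpha}<\infty$ and $\sum_ia_i^\alpha\norm{f_i-\Pi_nf_i}_{L^1}\le Cn^{-\theta}$.
\end{lemma}
\begin{proof}
By \eqref{eq.decay}, $\sum_l\norm{f_{j,l}-\Pi_nf_{j,l}}_{L^1}\le C2^{j(1-H)}\min\{1,2^j/n\}$. By \eqref{eq.atoms}, a level $j\ge0$ thus contributes at most $C2^{-j\theta}$ to the first sum and $C2^{-j\theta}\min\{1,2^j/n\}$ to the second. The levels $j<0$ together contribute at most $C$ and $C/n$. Since $0<\theta<1$, the claim follows.
\end{proof}

Finally, let $b$ be a real valued standard fBm. By self-similarity,
\begin{equation}\label{eq.ou}
 \operatorname{Var}\int_0^te^{-\lambda(t-s)}\,\ud b(s)=\lambda^{-2H}v_H(\lambda t).
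\end{equation}
The function $v_H$ is continuous and positive on $(0,\infty)$. Its limit at infinity is the variance of the stationary fractional Ornstein--Uhlenbeck process \cite{CKM}, which is positive.

\section{A type inequality for contractive schemes}\label{sc.type}

We begin with a deterministic bound for a running maximum. It allows us to control suprema by computing expectations only.

\begin{lemma}\label{le.max}
Let $z\colon[0,1]\to[0,\infty)$ be c\`adl\`ag with $z(0)=0$, and let $k$ be an integrable function such that $z(t)^2-2\int_0^tk$ is nonincreasing. For $\epsilon>0$ put $M(t)=\epsilon\vee\sup_{s\le t}z(s)$. Then
\[
 M(1)^r\le\epsilon^r+2r\int_0^1z^{2r-2}M^{-r}k\,\ud t\qquad\text{for all }r\ge1.
\]
\end{lemma}
\begin{proof}
The function $z^2$ has bounded variation and only downward jumps. Hence $M$ is continuous, and $z=M$ holds $\ud M$-almost everywhere. The function $F(x,m)=m^r+x^rm^{-r}$ is increasing in $x$, and $\partial_mF(x,m)=0$ if $x=m^2$. The chain rule gives
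\[
 F(z(1)^2,M(1))\le F(0,\epsilon)+2\int_0^1\partial_xF(z^2,M)\,k\,\ud t,
\]
and the left hand side is at least $M(1)^r$.
\end{proof}

\begin{theo}\label{th.type}
Let $V$ be $p$-smooth, $r\ge2$ and $S$ a contractive scheme. Let $(h_i,h_i')$ be finitely many independent pairs of centred random variables in $L^r(\Omega;L^1(0,1;V))$. Then
\[
 \Big\lVert S\Big(\sum_ih_i\Big)-S\Big(\sum_ih_i'\Big)\Big\rVert_{r,\infty}^p
 \le C\sum_i\big(\norm{h_i}_{r,1}+\norm{h_i'}_{r,1}\big)^{p-1}\norm{h_i-h_i'}_{r,1},
\]
where $C$ depends only on $V$, $p$ and $r$.
\end{theo}
\begin{proof}
Let $Z$ be the difference on the left hand side and $M(t)=\sup_{s\le t}|Z(s)|$. By \eqref{eq.lip}, $\norm{M(1)}_r<\infty$. For $|z|\le m$ define
\[
 U(z,m)=|z|^{2r-p}m^{-r}J_p(z)\in V^*,\qquad U(0,0)=0.
\]
This map is homogeneous of degree $r-1$ and $|U(z,m)|\le m^{r-1}$. We claim that
\begin{equation}\label{eq.U}
 |U(z,m)-U(z',m')|\le C(m\vee m')^{r-p}\big(|z-z'|+|m-m'|\big)^{p-1}.
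\end{equation}
By homogeneity we can assume $m\vee m'=1$. If $|z-z'|+|m-m'|\ge\frac12$, the claim follows from $|U|\le1$. Otherwise $m,m'\in[\frac12,1]$. There the scalar factor of $U$ is bounded and Lipschitz, and \eqref{eq.J} gives the claim.

Put $u=U(Z,M)$. We apply Lemma \ref{le.max} to \eqref{eq.power} with $a=2$ and let $\epsilon\to0$ by dominated convergence. This yields
\[
 E\big[M(1)^r\big]\le2r\sum_iE\int_0^1\scapro{u}{h_i-h_i'}\,\ud t .
\]
Let $Z^{(i)}$, $M^{(i)}$ and $u^{(i)}$ be obtained by replacing $(h_i,h_i')$ with an independent copy $(\tilde h_i,\tilde h_i')$. Then $u^{(i)}$ is independent of the centred variable $h_i-h_i'$, so the $i$-th expectation does not change if $u$ is replaced by $u-u^{(i)}$. By \eqref{eq.lip}, both $|Z-Z^{(i)}|_\infty$ and $|M-M^{(i)}|_\infty$ are at most
\[
 \Delta_i=\norm{h_i-\tilde h_i}_{L^1}+\norm{h_i'-\tilde h_i'}_{L^1}.
\]
Since $M^{(i)}$ has the law of $M$, inequality \eqref{eq.U} and H\"older's inequality bound the $i$-th expectation by
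\[
 C\norm{M(1)}_r^{r-p}\,\norm{\Delta_i}_r^{p-1}\,\norm{h_i-h_i'}_{r,1}.
\]
Summing over $i$ and dividing by $\norm{M(1)}_r^{r-p}$ completes the proof.
\end{proof}

For $A=0$ and $h_i'=0$ this is a type $p$ inequality for $V$. In the nonlinear case it bounds the distance of $S(\sum h_i)$ from $S(0)$, and not merely from its own expectation. It therefore also controls the drift which the noise creates through the nonlinearity.

\section{Integration}\label{sc.int}

In this section $V$ is an arbitrary separable Banach space and $B$ is given by \eqref{eq.series}. We consider c\`adl\`ag processes $u$ with values in $V$ or $V^*$ which are strongly measurable functions of $(G_i)_{i\in\Z^2}$. We write $u^{(i)}$ for the process obtained by replacing $G_i$ with an independent copy. For $\alpha\in(0,1]$ we call $u$ \emph{$\alpha$-regular} if
\[
 [u]_\alpha:=\norm{u}_{4,\infty}+\sup_i\,a_i^{-\alpha}\norm{u-u^{(i)}}_{4,\infty}<\infty .
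\]
This asks for H\"older dependence on the noise and imposes no modulus of continuity in time.

\begin{prop}\label{pr.integral}
Let $u$ be a $V^*$-valued $\alpha$-regular process and $H(1+\alpha)>1$. Then for every $t\in[0,1]$ the limit
\[
 \int_0^t\scapro{u}{\ud B}:=\lim_{n\to\infty}\int_0^t\scapro{u}{\dot B^n}\,\ud s
\]
exists in $L^2(\Omega)$. For every finite $I\subset\Z^2$,
\begin{equation}\label{eq.tail}
 \Big\lVert\int_0^t\scapro{u}{\ud B}-\int_0^t\scapro{u}{\dot B_I}\,\ud s\Big\rVert_2\le C[u]_\alpha\,\delta_I,
\end{equation}
where $\delta_I=(\sum_{i\notin I}a_i^2)^{1/2}+\sum_{i\notin I}a_i^{1+\alpha}$ tends to zero as $I\uparrow\Z^2$.
\end{prop}
\begin{proof}
We show for finitely many $h_i\in L^1(0,1)$, with $d_i=\norm{h_i}_{L^1}$, that
\begin{equation}\label{eq.key}
 \Big\lVert\sum_i\int_0^1\scapro{u}{G_i}h_i\,\ud s\Big\rVert_2
 \le C[u]_\alpha\Big(\Big(\sum_id_i^2\Big)^{1/2}+\sum_ia_i^\alpha d_i\Big).
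\end{equation}
Let $E_i$ denote integration with respect to $G_i$ alone. By Jensen's inequality, $\norm{u-E_iu}_{4,\infty}\le[u]_\alpha a_i^\alpha$. Hence the $i$-th summand differs from
\[
 \chi_i=\int_0^1\scapro{E_iu}{G_i}h_i\,\ud s
\]
by at most $C[u]_\alpha a_i^\alpha d_i$ in $L^2(\Omega)$. We have $\norm{\chi_i}_2\le C[u]_\alpha d_i$ and $E_i\chi_i=0$. For $i\ne m$ the last identity implies
\[
 E[\chi_i\chi_m]=E\big[(\chi_i-E_m\chi_i)(\chi_m-E_i\chi_m)\big].
\]
Moreover, $\chi_i-E_m\chi_i=\int_0^1\scapro{E_i(u-E_mu)}{G_i}h_i\,\ud s$ has $L^2$-norm at most $C[u]_\alpha a_m^\alpha d_i$. Thus $|E[\chi_i\chi_m]|\le C[u]_\alpha^2(a_i^\alpha d_i)(a_m^\alpha d_m)$, and \eqref{eq.key} follows.

Take $h_i=\mathbf 1_{[0,t]}f_i$. By Lemma \ref{le.sums}, the series $\sum_i\int_0^t\scapro{u}{G_i}f_i\,\ud s$ converges in $L^2(\Omega)$, and its tails obey the bound in \eqref{eq.tail}. Taking $h_i=\mathbf 1_{[0,t]}(f_i-\Pi_nf_i)$ shows, by dominated convergence, that its sum is the limit of $\int_0^t\scapro{u}{\dot B^n}\,\ud s$.
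\end{proof}

\section{The Cauchy problem}\label{sc.cauchy}

Let $A$ be $m$-accretive, $y_0\in\overline{D(A)}$ and $B$ an fBm in $V$. The \emph{Wong--Zakai approximations} of \eqref{eq.cauchy} are the processes $Y^n=S_{y_0}(\dot B^n)$.

Suppose that $V$ is $p$-smooth and $H>1/p$. We define solutions by comparison with equations which have integrable forcing, as in the deterministic theory of integral solutions and the stochastic variational inequalities of \cite{BeR}. A \emph{test pair} $(X,g)$ consists of $g=g_0+\dot B_I$, with $g_0\in L^1(0,1;V)$ and $I$ finite, and $X=S_x(g)$ with $x\in\overline{D(A)}$. By \eqref{eq.lip}, $X$ is $1$-regular. If $Y$ is $1$-regular too, then $J_p(Y-X)$ is $(p-1)$-regular by \eqref{eq.J}, and Proposition \ref{pr.integral} applies to it.

\begin{defin}
A continuous $1$-regular process $Y$ in $V$ is an \emph{integral solution} of \eqref{eq.cauchy} if for every test pair $(X,g)$ and every $t\in[0,1]$, almost surely,
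\begin{equation}\label{eq.svi}
\begin{split}
 |Y(t)-X(t)|^p\le|y_0-X(0)|^p&+p\int_0^t\scapro{J_p(Y-X)}{\ud B}\\
 &-p\int_0^t\scapro{J_p(Y-X)}{g}\,\ud s .
\end{split}
\end{equation}
\end{defin}

\begin{theo}\label{th.main}
Let $V$ be $p$-smooth and $H>1/p$. For every $m$-accretive operator $A$, every $y_0\in\overline{D(A)}$ and every fBm $B$ in $V$, the Cauchy problem \eqref{eq.cauchy} has a unique integral solution $Y$. Moreover:
\begin{enumerate}
\item[(a)] for all $r\ge2$ and $n\ge1$,
\[
 \norm{Y^n-Y}_{r,\infty}\le Cn^{-(H-1/p)}\norm{B(1)}_2,
\]
where $C$ depends only on $V$, $p$, $H$ and $r$;
\item[(b)] the Euler scheme given by $\eta^n_0=y_0$ and
\[
 \eta^n_k=(\mathrm{Id}+A/n)^{-1}\Big(\eta^n_{k-1}+B\big(\tfrac kn\big)-B\big(\tfrac{k-1}n\big)\Big)
\]
satisfies $\max_{k\le n}|\eta^n_k-Y(k/n)|\to0$ in probability.
\end{enumerate}
\end{theo}
\begin{proof}
Put $Y_I=S_{y_0}(\dot B_I)$. For finite sets $I\subset I'$, Theorem \ref{th.type} gives
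\[
 \norm{Y_{I'}-Y_I}_{r,\infty}^p\le C\norm{B(1)}_2^p\sum_{i\notin I}a_i^p .
\]
By Lemma \ref{le.sums} with $\alpha=p-1$, the processes $Y_I$ converge in every norm $\norm{\cdot}_{r,\infty}$ to a continuous process $Y$ as $I\uparrow\Z^2$. Inequality \eqref{eq.lip} shows that $\sup_I[Y_I]_1<\infty$, and so $Y$ is $1$-regular.

\emph{Existence.} Let $(X,g)$ be a test pair and $u_I=J_p(Y_I-X)$. Then $\sup_I[u_I]_{p-1}<\infty$, and $u_I\to u:=J_p(Y-X)$ in $\norm{\cdot}_{4,\infty}$. By \eqref{eq.power},
\[
 |Y_I(t)-X(t)|^p\le|y_0-X(0)|^p+p\int_0^t\scapro{u_I}{\dot B_I-g}\,\ud s .
\]
Fix a finite set $I_0$. For $I\supset I_0$, estimate \eqref{eq.tail} shows that replacing $\dot B_I$ by $\dot B_{I_0}$ changes the last integral by at most $C\delta_{I_0}$ in $L^2(\Omega)$. Letting first $I\uparrow\Z^2$ and then $I_0\uparrow\Z^2$, we find that $\int_0^t\scapro{u_I}{\dot B_I}\,\ud s\to\int_0^t\scapro{u}{\ud B}$ in $L^2(\Omega)$. This proves \eqref{eq.svi}.

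\emph{Uniqueness.} Let $\widehat Y$ be an integral solution. The test pair $(Y_I,\dot B_I)$ and \eqref{eq.tail} give
\[
 E|\widehat Y(t)-Y_I(t)|^p\le C\,[J_p(\widehat Y-Y_I)]_{p-1}\,\delta_I .
\]
The right hand side tends to zero as $I\uparrow\Z^2$. Hence $\widehat Y=Y$.

(a) Apply Theorem \ref{th.type} to $h_i=G_i\Pi_nf_i$ and $h_i'=G_if_i$ for $i\in I$, and let $I\uparrow\Z^2$ using \eqref{eq.lip}. As $\Pi_n$ is a contraction on $L^1$, Lemma \ref{le.sums} yields
\[
 \norm{Y^n-Y}_{r,\infty}^p\le C\norm{B(1)}_2^p\sum_ia_i^{p-1}\norm{f_i-\Pi_nf_i}_{L^1}\le C\norm{B(1)}_2^p\,n^{1-pH}.
\]

(b) We have $\eta^n_k=S^n_{y_0}(\dot B^n)(k/n)$. Theorem \ref{th.type} for the scheme $S^n_{y_0}$ gives
\[
 \norm{S^n_{y_0}(\dot B^n)-S^n_{y_0}(\Pi_n\dot B_I)}_{2,\infty}^p\le C\sum_{i\notin I}a_i^p,
\]
uniformly in $n$. For fixed $I$, the deterministic theory shows that $S^n_{y_0}(\Pi_n\dot B_I)-Y_I\to0$ almost surely, uniformly on the grid. Now let $I\uparrow\Z^2$.
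\end{proof}

By (a), $Y$ is a function of $B$ alone and is adapted to its filtration. If $A$ is linear, passing to the limit in the weak formulation shows that $Y$ is the weak solution studied in \cite{IR}.

We turn to the converse. If $A$ is Lipschitz, then \eqref{eq.cauchy} can be solved path by path as an integral equation, and $Y^n$ converges uniformly to this solution. The following Lipschitz operators convert oscillation of the noise into drift, at a rate determined by $\rho$.

\begin{lemma}\label{le.ratchet}
For every $H\in(0,1)$ there are $c,\tau_0>0$ with the following property. For each $\tau\in(0,\tau_0]$ there exist a Lipschitz, positively homogeneous, $m$-accretive operator $A$ on $V$, a vector $y$ with $|y|\le2$, and an integer $n\ge c/\rho(\tau)$, such that the solution with $y_0=0$ and $B=yb$ satisfies
\[
 P\Big(\min\big\{|Y(1)|,\,|Y(1)-Y^n(1)|\big\}\ge c\,\rho(\tau)^H/\tau\Big)\ge c .
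\]
\end{lemma}
\begin{proof}
Let $\tau\le\frac12$. Choose unit vectors $v,w$ with $|v+\tau w|+|v-\tau w|-2\ge\rho(\tau)$, and $v^*\in V^*$ with $|v^*|=\scapro{v}{v^*}=1$. Put $\beta=\scapro{w}{v^*}$. After changing the sign of $w$ if necessary,
\[
 |v+\tau w|-1-\tau\beta\ge\rho(\tau)/2 .
\]
Let $y=w-\beta v$ and $\zeta(s)=|v+sy|-1$. Since $\scapro{y}{v^*}=0$, the convex function $\zeta$ is nonnegative and vanishes at zero. The left hand side above equals $(1+\tau\beta)\,\zeta(\tau/(1+\tau\beta))$. Therefore
\begin{equation}\label{eq.zeta}
 \zeta(2\tau)\ge\rho(\tau)/3,\qquad \zeta(s)\le2\rho(2|s|)\le C(1+s^2/\tau^2)\rho(\tau),
\end{equation}
where the last step uses \eqref{eq.doubling}.

Put $\lambda=1/\rho(\tau)\ge2$ and $K=\lambda^{-H}/\tau$, and define
\[
 Ax=\lambda(x-|x|v).
\]
The map $x\mapsto|x|v$ is nonexpansive, so $A$ is $m$-accretive by Banach's fixed point theorem. The solution is $Y=av+zy$, where
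\[
 z(t)=\int_0^te^{-\lambda(t-s)}\,\ud b(s),\qquad a'=\lambda\Gamma(a,z),\quad a(0)=0,
\]
and $\Gamma(a,z)=|av+zy|-a$. Likewise $Y^n=a^nv+z^ny$, with $b^n$ in place of $b$. The function $\Gamma$ is nonnegative and nonincreasing in $a$, and $\Gamma(a,z)=a\zeta(z/a)$ for $a>0$.

By \eqref{eq.ou} there is $c_1>0$, depending only on $H$, with $P(z(t)\ge2\lambda^{-H})\ge c_1$ for $t\ge1/\lambda$. Let $m$ be the Lebesgue measure of $\{t\le1:z(t)\ge2\lambda^{-H}\}$. Then $Em\ge c_1/2$, and hence $P(m\ge c_1/4)\ge c_1/4$. At the times in this set at which $a\le K$, we have $a'\ge\lambda K\zeta(2\tau)\ge K/3$. As $a$ is nondecreasing, $a(1)\ge Km/3$. Thus
\[
 P\big(a(1)\ge c_1K/12\big)\ge c_1/4 .
\]

Let $\kappa\in(0,1)$ and $n=\lfloor\kappa^{1/(1-H)}\lambda\rfloor$. Since $\norm{\dot b^n(s)}_2=n^{1-H}$, we have $\norm{z^n(t)}_2\le n^{1-H}/\lambda\le\kappa K\tau$. By the monotonicity of $\Gamma$ and \eqref{eq.zeta},
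\[
 Ea^n(1)\le\kappa K+\lambda\kappa K\int_0^1E\,\zeta\Big(\frac{z^n(t)}{\kappa K}\Big)\,\ud t\le C\kappa K .
\]
Fix $\kappa$ so small that $P(a^n(1)\ge c_1K/24)\le c_1/8$. Then fix $\tau_0$ so small that $\kappa^{1/(1-H)}\lambda\ge1$, which is possible as $\lambda\ge1/\tau$. With probability at least $c_1/8$, both $a(1)$ and $a(1)-a^n(1)$ are at least $c_1K/24$. These two numbers are the values of $v^*$ at $Y(1)$ and at $Y(1)-Y^n(1)$.
\end{proof}

\begin{theo}\label{th.char}
For $p\in(1,2]$ and $H\in(1/p,1)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $V$ is $p$-smooth;
\item[(b)] there is a constant $C$ such that, for every $m$-accretive operator $A$, every $y_0\in\overline{D(A)}$ and every fBm $B$ in $V$, the Wong--Zakai approximations have a limit $Y$ with
\[
 E|Y^n-Y|_\infty\le Cn^{-(H-1/p)}\norm{B(1)}_2\qquad\text{for all }n\ge1.
\]
\end{enumerate}
\end{theo}
\begin{proof}
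(a) $\Rightarrow$ (b) is contained in Theorem \ref{th.main}.

(b) $\Rightarrow$ (a): For $\tau\le\tau_0$, Lemma \ref{le.ratchet} gives $\rho(\tau)^H/\tau\le C\rho(\tau)^{H-1/p}$, that is, $\rho(\tau)\le C\tau^p$. For $\tau>\tau_0$ use $\rho(\tau)\le\tau$.
\end{proof}

Below the threshold, existence itself fails. We say that a space is \emph{$H$-admissible} if the Wong--Zakai approximations converge uniformly in probability for all $A$, $y_0$ and $B$.

\begin{coroll}\label{co.Lq}
Let $1\le q<\infty$.
\begin{enumerate}
\item[(a)] If $\limsup_{\tau\to0}\tau^{-1/H}\rho(\tau)=\infty$, then $\ell^q(V)$ is not $H$-admissible.
\item[(b)] The spaces $\ell^q$ and $L^q(0,1)$ are $H$-admissible if $H>\max\{1/2,1/q\}$, and they are not if $H<\max\{1/2,1/q\}$.
\item[(c)] There is a space isomorphic to $\ell^2$ which is not $H$-admissible for any $H\in(0,1)$.
\end{enumerate}
\end{coroll}
\begin{proof}
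(a) Choose $\tau_k\le\tau_0$ with $\rho(\tau_k)^H/\tau_k\ge2^k$, and let $A_k$, $y_k$ and $Y_k$ be the operator, vector and solution from Lemma \ref{le.ratchet}. The direct sum of the $A_k$, on its maximal domain, is $m$-accretive in $\ell^q(V)$, since its resolvents act coordinatewise and fix zero. Take $y_0=0$ and $B=(2^{-k}y_k)_k\,b$. By homogeneity, the $k$-th coordinate of $Y^n$ converges to $2^{-k}Y_k$. But $P(|2^{-k}Y_k(1)|\ge c)\ge c$ for all $k$, so these limits are not the coordinates of a random variable in $\ell^q(V)$.

(b) The first claim follows from Theorem \ref{th.main}. The second follows from (a), because each of the two spaces is isometric to the $\ell^q$-sum of copies of itself.

(c) Apply (a) with $q=2$ and $V=(\R^2,\norm{\cdot}_{\ell^1})$, for which $\rho(\tau)=\tau$.
\end{proof}

\section{Cylindrical noise and transport noise}\label{sc.cyl}

The choice $A=0$ shows that Theorem \ref{th.main} needs noise with values in $V$. Coercive operators admit rougher noise. In this section $V$ is a Hilbert space with orthonormal basis $(e_k)$, and $\Lambda e_k=\lambda_ke_k$ with $1\le\lambda_1\le\lambda_2\le\dots\to\infty$. Let $V_s$ be the space with norm $|x|_s=|\Lambda^{s/2}x|$, and let $P_N$ be the projection onto the span of $e_1,\dots,e_N$. We use the interpolation inequality $|x|_s\le|x|^{1-s}|x|_1^s$ for $s\in[0,1]$.

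A maximal monotone operator $A$ is called \emph{coercive} if $D(A)\subset V_1$ and there are $\kappa,K>0$ with
\[
 \scapro{y}{x}\ge\kappa|x|_1^2-K\qquad\text{for all }x\in D(A),\ y\in Ax .
\]
No upper bound on $A$ is assumed. As in \cite[Sec.~7]{IR}, the additive noise is the cylindrical fBm $B=\sum_kq_ke_kb_k$, where $(q_k)$ is bounded and the $b_k$ are independent standard fBms.

For $s\in[0,1)$ let $\mathcal S_s$ be the Banach space of operators $L\colon V_1\to V_{-s}$ such that
\[
 \scapro{Lx}{w}=-\scapro{Lw}{x},\qquad|\scapro{Lx}{w}|\le\norm{L}\,|x|_1|w|_s\qquad\text{for all }x,w\in V_1 .
\]
The multiplicative noise $\mathbf L$ is an fBm in a separable closed subspace of $\mathcal S_s$, independent of $B$ and with the same Hurst parameter.

We approximate \eqref{eq.transport} by equations
\begin{equation}\label{eq.approx}
 Y'+AY\ni\ell Y+c,\qquad Y(0)=y_0\in\overline{D(A)},
\end{equation}
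where $\ell$ and $c$ are step functions with values in the bounded skew-symmetric operators and in $V$. On each step $A-\ell$ is maximal monotone, so \eqref{eq.approx} has a unique mild solution. It satisfies
\begin{equation}\label{eq.energy}
 |Y(t)|^2+2\kappa\int_0^t|Y|_1^2\,\ud r\le|y_0|^2+2Kt+2\int_0^t\scapro{c}{Y}\,\ud r .
\end{equation}
If $Y'$ denotes, from now on, the solution for a second pair $(\ell',c')$, and $Z=Y-Y'$, then
\begin{equation}\label{eq.stab}
 t\mapsto|Z(t)|^2-2\int_0^t\scapro{(\ell-\ell')Y'+c-c'}{Z}\,\ud r\quad\text{is nonincreasing.}
\end{equation}
For $y_0\in D(A)$ the solutions are strong \cite[Ch.~III]{Brezis}, and both statements follow by differentiation. They extend to all $y_0$ by continuity and Fatou's lemma.

We write $Y^{n,N}$ for the solution with $\ell=P_N\dot{\mathbf L}^nP_N$ and $c=P_N\dot B^n$.

\begin{theo}\label{th.cyl}
Let $H>\frac12$ and $0\le s<2H-1$. Then the following are equivalent:
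\begin{enumerate}
\item[(a)] $\displaystyle\sum_{k=1}^\infty q_k^2\lambda_k^{1-2H}<\infty$;
\item[(b)] for every coercive maximal monotone operator $A$, every $y_0\in\overline{D(A)}$ and every $\mathbf L$ as above, $Y^{n,N}$ converges in $L^1(\Omega;C([0,1];V))$ as $n,N\to\infty$.
\end{enumerate}
In this situation the limit $Y$, which we call the solution of \eqref{eq.transport}, satisfies $E\int_0^1|Y|_1^2\,\ud t<\infty$.
\end{theo}
\begin{proof}
(a) $\Rightarrow$ (b): Expand $\mathbf L$ and $b_k$ as in \eqref{eq.series}, with coefficients $L_i$ and $g_{k,i}$. For $i=(j,l)$ call the pair $(k,i)$ \emph{fast} if $2^j\ge\lambda_k$, and \emph{slow} otherwise. By \eqref{eq.atoms} and (a),
\begin{equation}\label{eq.fastslow}
 \sum_{\rm fast}q_k^2a_i^2+\sum_{\rm slow}\lambda_k^{-1}q_k^2\norm{f_i}_{L^2}^2\le C\sum_kq_k^2\lambda_k^{1-2H}<\infty .
\end{equation}
For fixed $n$ and $N$, the coefficients $\ell$ and $c$ are finite dimensional Gaussian variables, and \eqref{eq.energy} gives $|Y|_\infty\le C(1+\norm{c}_{L^1})$. This justifies taking expectations term by term below. Constants do not depend on $n$ and $N$.

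\emph{Step 1: an a priori bound.} Let $Y=Y^{n,N}$, and condition on all $L_i$. By \eqref{eq.stab}, replacing $g_{k,i}$ with an independent copy $\tilde g_{k,i}$ changes $Y$ by at most $|q_k||g_{k,i}-\tilde g_{k,i}|a_i$ in the supremum norm. The resampled solution is independent of $g_{k,i}$. Hence a fast pair contributes at most $Cq_k^2a_i^2$ to $E\int_0^1\scapro{c}{Y}\,\ud t$.

The slow pairs add up to a process whose squared norm in $L^2(\Omega\times[0,1];V_{-1})$ is at most the second sum in \eqref{eq.fastslow}. They contribute at most $C(E\int_0^1|Y|_1^2\,\ud t)^{1/2}$. Thus \eqref{eq.energy} gives a deterministic constant $C$ with
\begin{equation}\label{eq.apriori}
 E\Big[\int_0^1|Y^{n,N}|_1^2\,\ud t\ \Big|\ (L_i)_i\Big]\le C .
\end{equation}

\emph{Step 2: the additive term.} Let $Y=Y^{n,N}$, $Y'=Y^{n',N'}$, $Z=Y-Y'$ and $\Theta=|Y|_1+|Y'|_1$. Fix $\epsilon>0$ and put $M(t)=\epsilon\vee\sup_{r\le t}|Z(r)|$. Lemma \ref{le.max} with exponent $1$ gives
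\begin{equation}\label{eq.two}
 E|Z|_\infty\le\epsilon+2E\int_0^1\frac{\scapro{c-c'}{Z}}{M}\,\ud t+2E\int_0^1\frac{\scapro{(\ell-\ell')Y'}{Z}}{M}\,\ud t .
\end{equation}
It suffices to show that both expectations tend to zero as $n,n',N,N'\to\infty$.

We have $c-c'=\sum_{k,i}q_kg_{k,i}h_{k,i}e_k$, where $h_{k,i}=\mathbf 1_{k\le N}\Pi_nf_i-\mathbf 1_{k\le N'}\Pi_{n'}f_i$. If $Z$ changes by $\Delta$ in the supremum norm, then $Z/M$ changes by at most $2\Delta/\epsilon$. Arguing as in Step 1, we bound the first expectation in \eqref{eq.two} by
\[
 \frac C\epsilon\sum_{\rm fast}q_k^2a_i\norm{h_{k,i}}_{L^1}+\frac C\epsilon\Big(\sum_{\rm slow}\lambda_k^{-1}q_k^2\norm{h_{k,i}}_{L^2}^2\Big)^{1/2}.
\]
This tends to zero by \eqref{eq.fastslow} and dominated convergence.

\emph{Step 3: fine scales of the transport term.} The second expectation in \eqref{eq.two} equals $\sum_i(T_i-T_i')$, where
\[
 T_i=E\int_0^1\Phi\;\Pi_nf_i\,\ud t,\qquad\Phi=\frac{\scapro{LY'}{Z}}{M},\qquad L=P_NL_iP_N,
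\]
and $T_i'$ is defined with $\Pi_{n'}$ and $P_{N'}$. Fix $i=(j,l)$ with $j\ge0$. A tilde marks the processes obtained by replacing $L_i$ with an independent copy $\tilde L_i$. Put
\begin{gather*}
 \gamma=\norm{L_i}+\norm{\tilde L_i},\qquad\bar\Theta=\Theta+\tilde\Theta,\qquad w_i=|\Pi_nf_i|+|\Pi_{n'}f_i|,\\
 Q=\int_0^1w_i\bar\Theta^{1+s}\,\ud t,\qquad\Delta=|Y-\tilde Y|_\infty+|Y'-\tilde Y'|_\infty .
\end{gather*}
Apply \eqref{eq.stab} to the pairs $(Y,\tilde Y)$ and $(Y',\tilde Y')$. With the interpolation inequality we obtain
\begin{equation}\label{eq.response}
 \Delta^2\le C\gamma\Delta^{1-s}Q .
\end{equation}

Let $\tilde\Phi=\scapro{L\tilde Y'}{\tilde Z}/\tilde M$, with the original $L$. Since $L$ is centred and independent of the resampled processes, we may replace $\Phi$ by $\Phi-\tilde\Phi$ in $T_i$. By skew-symmetry,
\[
 \Phi-\tilde\Phi=\scapro{LY'}{Z}\Big(\frac1M-\frac1{\tilde M}\Big)+\frac{\scapro{LY'}{Z-\tilde Z}-\scapro{L\tilde Z}{Y'-\tilde Y'}}{\tilde M}.
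\]
In the first term we use $|\scapro{LY'}{Z}|\le\gamma\Theta^{1+s}M^{1-s}$ and $|M-\tilde M|\le\Delta^{1-s}(M\vee\tilde M)^s$. In the second we interpolate the two differences. As $M,\tilde M\ge\epsilon$, this gives
\begin{equation}\label{eq.Phi}
 |\Phi-\tilde\Phi|\le C\epsilon^{-1}\gamma\,\bar\Theta^{1+s}\Delta^{1-s}.
\end{equation}
By \eqref{eq.response}, \eqref{eq.Phi} and H\"older's inequality in time,
\begin{align*}
 |T_i|\le\frac C\epsilon E\big[(\gamma Q)^{2/(1+s)}\big]
 &\le\frac C\epsilon\,a_i^{\frac{1-s}{1+s}}\,E\Big[(1+\gamma^2)\int_0^1w_i\bar\Theta^2\,\ud t\Big]\\
 &\le\frac C\epsilon\,a_i^{\frac{1-s}{1+s}}\,E\Big[(1+\norm{L_i}^2)\int_0^1w_i\Theta^2\,\ud t\Big].
\end{align*}
In the last step we exchanged $L_i$ and $\tilde L_i$ in the part containing $\tilde\Theta$, and then integrated out $\tilde L_i$. The same bound holds for $T_i'$.

By \eqref{eq.decay},
\[
 \sup_t\sum_l(1+\norm{L_{j,l}}^2)w_{j,l}(t)\le C2^{j(1-H)}W_j,\qquad
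 W_j=\sup_l\frac{1+\norm{L_{j,l}}^2}{1+(|l|-2^j)_+}.
\]
For $r\ge2$, bounding the supremum by the $\ell^r$-norm gives $EW_j\le C_r2^{j/r}$. Together with \eqref{eq.apriori} and \eqref{eq.atoms}, this yields
\[
 \sum_l\big(|T_{j,l}|+|T'_{j,l}|\big)\le C_r\epsilon^{-1}\,2^{j\left(\frac1r+1-\frac{2H}{1+s}\right)}.
\]
Since $1+s<2H$, the exponent is negative for large $r$. Thus the levels $j>J$ make a contribution which tends to zero as $J\to\infty$, uniformly in $n,n',N,N'$.

\emph{Step 4: coarse scales of the transport term.} Skew-symmetry gives
\[
 |\scapro{(L_i-P_NL_iP_N)x}{w}|\le2\lambda_N^{(s-1)/2}\norm{L_i}\,|x|_1|w|_1 .
\]
Hence, by \eqref{eq.apriori},
\[
 |T_i-T_i'|\le\frac C\epsilon\Big(\lambda_{N\wedge N'}^{(s-1)/2}+\frac1{n\wedge n'}\Big)\norm{f_i}_{C^1[0,1]}.
\]
By \eqref{eq.decay}, these norms are summable over all $i=(j,l)$ with $j\le J$. So the levels $j\le J$ make a vanishing contribution for each fixed $J$. This proves (b). The last assertion of the theorem follows from \eqref{eq.apriori} and Fatou's lemma.

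(b) $\Rightarrow$ (a): Take $\mathbf L=0$, $y_0=0$ and
\[
 Ax=2\Lambda x-|x|_1e_1,\qquad D(A)=V_2 .
\]
Then $A0=0$ and $\scapro{Ax-Ax'}{x-x'}\ge|x-x'|_1^2$. The equation $x+Ax=v$ determines the coordinates $k\ge2$ linearly, and then the first coordinate by a contraction argument. Thus $A$ is coercive and maximal monotone.

For $k\ge2$, the $k$-th coordinate of $Y^{n,N}$ converges uniformly to
\[
 \xi_k(t)=q_k\int_0^te^{-2\lambda_k(t-r)}\,\ud b_k(r).
\]
Suppose that (a) fails. By \eqref{eq.ou}, $\sum_{k\ge2}\lambda_kE\xi_k(t)^2=\infty$ for every $t>0$. The $\xi_k(t)$ are independent centred Gaussian variables, so $\sum_{k\ge2}\lambda_k\xi_k(t)^2=\infty$ almost surely. By Fatou's lemma,
\[
 \scapro{Y^{n,N}(1)}{e_1}=\int_0^1e^{-2\lambda_1(1-t)}\big(|Y^{n,N}(t)|_1+q_1\dot b_1^n(t)\big)\,\ud t
\]
tends to infinity almost surely. This contradicts (b).
\end{proof}

For Wiener noise, condition (a) would be the trace class condition $\sum q_k^2<\infty$. For $H>\frac12$ it allows genuinely cylindrical noise. It is stronger than the condition $\sum q_k^2\lambda_k^{-2H}<\infty$ which suffices for the linear operator $A=\Lambda$ by \cite[Th.~7.1]{IR}, and the theorem shows that this loss is unavoidable.

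\section{Examples: filtration and fluid equations}\label{sc.ex}

Throughout this section $H>\frac12$.

\begin{example}
Let $\mathcal O\subset\R^d$ be a bounded smooth domain. Let $\beta$ be a maximal monotone graph in $\R$ with $rw\ge\kappa r^2-K$ for all $w\in\beta(r)$. This covers the porous medium and Stefan equations as well as hard constraints. Consider
\[
 \ud u\in\Delta\beta(u)\,\ud t+\ud B,
\]
with Dirichlet boundary conditions and noise which is white in space. Take $V=H^{-1}(\mathcal O)$ and let $\Lambda$ be a multiple of $-\Delta$, so that $V_1=L^2(\mathcal O)$. The graph $\beta$ is surjective. Hence $A=-\Delta\beta$ is maximal monotone in $V$, and $\scapro{-\Delta w}{u}_V=\int wu$ for $u\in D(A)$ and $w\in H^1_0(\mathcal O)$ with $w\in\beta(u)$; see \cite{Brezis71}. So $A$ is coercive.

Spatially white noise corresponds to $q_k^2$ proportional to $\lambda_k^{-1}$. The condition of Theorem \ref{th.cyl} becomes $\sum\lambda_k^{-2H}<\infty$, that is, $H>d/4$. This is the threshold obtained for the linear heat equation in \cite[Sec.~7]{IR}. It holds here without any upper bound on the growth of $\beta$.
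\end{example}

\begin{example}\label{ex.transport}
Let $V=L^2(\T^d)$, $\Lambda=\mathrm{Id}-\Delta$ and $0<s'<s<2H-1$. We claim that $\sigma\mapsto\sigma\cdot\nabla$ maps the divergence free fields in the Besov space $B^{-s'}_{\infty,\infty}$ boundedly into $\mathcal S_s$.

The Littlewood--Paley blocks of a field of norm one satisfy $\norm{\sigma_m}_\infty\le C2^{ms'}$. Except for the lowest block, which is harmless, $\sigma_m=\operatorname{div}\Psi_m$ for an antisymmetric matrix field with $\norm{\Psi_m}_\infty\le C2^{m(s'-1)}$. A direct estimate and an integration by parts give, respectively,
\[
 |\scapro{\sigma_m\cdot\nabla u}{w}|\le C2^{ms'}|u|_1|w|,\qquad
 |\scapro{\sigma_m\cdot\nabla u}{w}|\le C2^{m(s'-1)}|u|_1|w|_1 .
\]
Interpolation in $w$ yields the bound $C2^{m(s'-s)}|u|_1|w|_s$, which is summable in $m$. This proves the claim.

Consequently, Theorem \ref{th.cyl} solves
\[
 \ud u+\partial\phi(u)\,\ud t\ni\ud\sigma\cdot\nabla u+\ud B
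\]
under condition (a), for every fBm $\sigma$ in a separable closed space of divergence free fields in $B^{-s'}_{\infty,\infty}$. Here $\phi$ is any convex lower semicontinuous functional with $\phi(0)<\infty$ and $\phi(u)\ge\kappa|u|_1^2-K$. One may take $\phi(u)=\int(a|\nabla u|^m+u^2)$ with $m\ge2$ and a measurable coefficient $a\ge1$, and add any closed convex constraint satisfied by $0$. The velocity $\partial_t\sigma$ has parabolic regularity $2H-2-s'$, so $s'<2H-1$ is exactly the condition of subcriticality.
\end{example}

The method also tolerates a drift which is only locally monotone. Let $V$ be the space of mean zero, divergence free fields in $L^2(\T^2;\R^2)$, let $\Lambda$ be the Stokes operator, and let $F(u)$ be the projection of $(u\cdot\nabla)u$ onto divergence free fields. The argument of Example \ref{ex.transport} applies componentwise, so the same fields $\sigma$ define admissible processes $\mathbf L$.

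\begin{theo}\label{th.NS}
Let $\nu>0$, $y_0\in V$ and $0\le s<2H-1$, and let $\mathbf L$ be an fBm in a separable closed subspace of $\mathcal S_s$. Then the Leray solutions $Y^{n,N}$ of
\[
 \partial_tY+\nu\Lambda Y+F(Y)=P_N\dot{\mathbf L}^nP_NY,\qquad Y(0)=y_0,
\]
converge in $L^1(\Omega;C([0,1];V))$ as $n,N\to\infty$.
\end{theo}
\begin{proof}
The right hand side is a bounded skew-symmetric perturbation, so the classical theory \cite[Ch.~III]{Temam} gives unique solutions with
\[
 |Y(t)|^2+2\nu\int_0^t|Y|_1^2\,\ud r=|y_0|^2 .
\]
This deterministic bound replaces \eqref{eq.apriori}. By Ladyzhenskaya's inequality there is $K=K(\nu)$ such that any two solutions satisfy
\begin{equation}\label{eq.NS}
 \frac12\frac{\ud}{\ud t}|Z|^2+\frac\nu2|Z|_1^2\le K|Y'|_1^2|Z|^2+\scapro{(\ell-\ell')Y'}{Z}.
\end{equation}
Let $\omega(t)=\exp(-K\int_0^t|Y'|_1^2\,\ud r)$. This weight is at most one and is bounded below by a positive constant. We apply Lemma \ref{le.max} to $z=\omega|Z|$. Up to a constant factor on the left, this gives \eqref{eq.two} without the additive term, with $M=\epsilon\vee\sup\omega|Z|$ and with an extra factor $\omega^2$ in the last integral. Step 4 of the proof of Theorem \ref{th.cyl} is unchanged.

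In Step 3 we now have $\Phi=\omega^2\scapro{LY'}{Z}/M$, and we add to $\Delta$ the norms of $Y-\tilde Y$ and $Y'-\tilde Y'$ in $L^2(0,1;V_1)$. Gronwall's lemma in \eqref{eq.NS} shows that \eqref{eq.response} still holds. The energy identity gives
\[
 \Delta\le C,\qquad|Z|\le C(1\wedge M),\qquad|\omega-\tilde\omega|\le C\Delta,\qquad|M-\tilde M|\le C\Delta .
\]
The only new term in $\Phi-\tilde\Phi$ is $(\omega^2-\tilde\omega^2)\scapro{LY'}{Z}/M$. It is bounded by $C\epsilon^{-1}\gamma\Theta^{1+s}\Delta$, and hence by $C\epsilon^{-1}\gamma\Theta^{1+s}\Delta^{1-s}$. Thus \eqref{eq.Phi} holds too, and the rest of Step 3 applies without change.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barbu} V. Barbu, \emph{Nonlinear Differential Equations of Monotone Types in Banach Spaces}, Springer, 2010.

\bibitem{BaR} V. Barbu and A. R\u{a}\c{s}canu, Parabolic variational inequalities with singular inputs, \emph{Differential Integral Equations} 10 (1997), 67--83.

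\bibitem{BW} F. Bechtold and J. Wichmann, On Young regimes for locally monotone SPDEs, arXiv:2405.01523.

\bibitem{BeR} A. Bensoussan and A. R\u{a}\c{s}canu, Stochastic variational inequalities in infinite dimensional spaces, \emph{Numer. Funct. Anal. Optim.} 18 (1997), 19--54.

\bibitem{BCL} A. Blessing Neam\c{t}u, D. Crisan and O. Lang, Global well-posedness and quantitative Hurst parameter estimation for fluid equations driven by fractional transport noise, arXiv:2604.05910.

\bibitem{Brezis71} H. Br\'ezis, Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations, in \emph{Contributions to Nonlinear Functional Analysis}, Academic Press, 1971, 101--156.

\bibitem{Brezis} H. Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BNS} Z. Brze\'zniak, J. van Neerven and D. Salopek, Stochastic evolution equations driven by Liouville fractional Brownian motion, \emph{Czechoslovak Math. J.} 62 (2012), 1--27.

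\bibitem{Burk} D. L. Burkholder, Sharp norm comparison of martingale maximal functions and stochastic integrals, \emph{Proc. Sympos. Appl. Math.} 52 (1997), 343--358.

\bibitem{Cepa} E. C\'epa, Probl\`eme de Skorohod multivoque, \emph{Ann. Probab.} 26 (1998), 500--532.

\bibitem{CKM} P. Cheridito, H. Kawaguchi and M. Maejima, Fractional Ornstein--Uhlenbeck processes, \emph{Electron. J. Probab.} 8 (2003), no.~3.

\bibitem{CL} M. G. Crandall and T. M. Liggett, Generation of semi-groups of nonlinear transformations on general Banach spaces, \emph{Amer. J. Math.} 93 (1971), 265--298.

\bibitem{DGZ} R. Deville, G. Godefroy and V. Zizler, \emph{Smoothness and Renormings in Banach Spaces}, Longman, 1993.

\bibitem{ES} B. Efron and C. Stein, The jackknife estimate of variance, \emph{Ann. Statist.} 9 (1981), 586--596.

\bibitem{Figiel} T. Figiel, On the moduli of convexity and smoothness, \emph{Studia Math.} 56 (1976), 121--155.

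\bibitem{GLR} B. Gess, W. Liu and M. R\"ockner, Random attractors for a class of stochastic partial differential equations driven by general additive noise, \emph{J. Differential Equations} 251 (2011), 1225--1253.

\bibitem{GT} B. Gess and J. M. T\"olle, Multi-valued, singular stochastic evolution inclusions, \emph{J. Math. Pures Appl.} 101 (2014), 789--827.

\bibitem{HLN} M. Hofmanov\'a, J.-M. Leahy and T. Nilssen, On the Navier--Stokes equation perturbed by rough transport noise, \emph{J. Evol. Equ.} 19 (2019), 203--247.

\bibitem{IR} E. Issoglio and M. Riedle, Cylindrical fractional Brownian motion in Banach spaces, \emph{Stochastic Process. Appl.} 124 (2014), 3507--3534.

\bibitem{KR} N. V. Krylov and B. L. Rozovskii, Stochastic evolution equations, \emph{J. Soviet Math.} 16 (1981), 1233--1277.

\bibitem{LS} X.-M. Li and S. Sobczak, Navier--Stokes with a fractional transport noise as a limit of multi-scale dynamics, arXiv:2601.21762.

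\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II}, Springer, 1979.

\bibitem{MST} Y. Meyer, F. Sellan and M. S. Taqqu, Wavelets, generalized white noise and fractional integration: the synthesis of fractional Brownian motion, \emph{J. Fourier Anal. Appl.} 5 (1999), 465--494.

\bibitem{NZ} J. van Neerven and J. Zhu, A maximal inequality for stochastic convolutions in 2-smooth Banach spaces, \emph{Electron. Commun. Probab.} 16 (2011), 689--705.

\bibitem{Pisier} G. Pisier, Martingales with values in uniformly convex spaces, \emph{Israel J. Math.} 20 (1975), 326--350.

\bibitem{Temam} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, North-Holland, 1977.

\end{thebibliography}

\end{document}
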